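\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\F}{\mathbb{F}}

\title{Streaming quasiperiodicity in one pass and polylogarithmic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cover of a string $T$ is a string whose occurrences together contain every position of $T$. Covers generalise periods, and finding the shortest one is a classical problem. Gawrychowski, Radoszewski, and Starikovskaya [CPM 2019] studied it in the streaming model. For a string of length $n$, they achieved $O(\log^2 n)$ space with two passes, but only $O(\sqrt{n\log n})$ space with one. We show that the second pass is unnecessary: the length of the shortest cover can be computed in one pass, with high probability, using $O(\log^2 n)$ words and $O(\log^3 n)$ time per character. We start from the way El Ghazi and Starikovskaya [2025] treat candidate periods, storing the sketches of sparse candidates and rebuilding those of dense candidates from a period. We combine it with a rule that locates the occurrences of a cover before its length is known, and with a summary that reduces all overlaps between these occurrences to $O(\log n)$ tests. The algorithm is given $n$ in advance, and we show that linear space is required otherwise.
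\end{abstract}

\section{Introduction}

This paper is about recognising quasiperiodic strings in a stream. A string $C$ is a \emph{cover} of a string $T$ if every position of $T$ lies inside an occurrence of $C$. For example, $abaabaababa$ has no period shorter than $8$, yet it is covered by $aba$. The notion, due to Apostolico and Ehrenfeucht~\cite{AE93}, describes strings built from one motif whose copies may overlap by varying amounts. Apostolico, Farach, and Iliopoulos~\cite{AFI91} computed the shortest cover in linear time, and Breslauer~\cite{Bre92} did so online. Both algorithms keep the whole string in memory. A streaming algorithm sees each character once and is charged for everything it remembers.

For periods, the streaming model is well understood. Building on the pattern matching algorithm of Porat and Porat~\cite{PP09}, Erg\"un, Jowhari, and Sa\u{g}lam~\cite{EJS10} found the shortest period in one pass and polylogarithmic space, provided that it is at most $n/2$. They also proved that longer periods, or equivalently short borders, require $\Omega(n)$ space. Recently, El Ghazi and Starikovskaya~\cite{ES25} gave small-space algorithms for periods with mismatches, wildcards, and edits.

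Gawrychowski, Radoszewski, and Starikovskaya~\cite{GRS19} were the first to consider covers in streams. They computed the length of the shortest cover in $O(\log^2 n)$ space with two passes, and in $O(\sqrt{n\log n})$ space with one pass.\footnote{We measure space in machine words of $\Theta(\log n)$ bits.} To the best of our knowledge, the one-pass bound has not been improved since, and it has been open whether polylogarithmic space suffices. There is a reason for doubt. A cover is a border, usually a short one, so it belongs to the objects that one pass cannot find in general. Moreover, its length may be revealed only at the end of the stream, when all its other occurrences have gone by.

\paragraph*{Our results.}
We answer the question in the affirmative. We compute the length of the shortest cover in one pass with $O(\log^2 n)$ space and $O(\log^3 n)$ time per character (Theorem~\ref{th:main}). This improves exponentially on the one-pass bound of~\cite{GRS19} and matches their two-pass bound. In particular, one pass and polylogarithmic space suffice to decide whether a string is \emph{superprimitive}, that is, has no cover other than itself. We do not claim that the exponent of the logarithm is optimal.

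As in~\cite{ES25}, the length of the stream is known in advance. This assumption cannot be dropped: without it, even testing superprimitivity takes $\Omega(n)$ bits (Proposition~\ref{prop:lower}).

\paragraph*{Related work.}
Moore and Smyth~\cite{MS94} computed all covers in linear time. Boneh and Golan~\cite{BG25} did so with $O(\log n)$ extra space, given read-only random access to the string. For seeds, a relaxation of covers in which occurrences may overhang the ends of the string, sublinear streaming space is impossible~\cite{GRS19}.

\section{Results and technical overview}
\label{sec:overview}

We work in the word-RAM model, over an integer alphabet of size $n^{O(1)}$. The algorithm receives $n$ and then the characters of $T$ from left to right. \emph{Time $t$} is the moment when $t$ characters have been read. ``W.h.p.'' means with probability at least $1-n^{-c}$, for an arbitrary fixed constant $c$.

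\paragraph*{Notations and terminology.}
Positions start at $0$, and $X[i\dd j)=X[i]\cdots X[j-1]$. An occurrence is identified with its starting position. A \emph{border} of $X$ is a possibly empty string that is both a prefix and a suffix of $X$. An integer $1\le d\le |X|$ is a \emph{period} of $X$ if $X[d\dd |X|)$ is a border, and $\per(X)$ is the smallest period. We call $X$ \emph{aperiodic} if $\per(X)>|X|/2$. We write $S_\sigma=T[0\dd\sigma)$.

\subsection{The shortest cover}

\begin{theorem}\label{th:main}
There is a one-pass streaming algorithm that, given a string $T$ of known length $n$, outputs a set of lengths of covers of $T$ that includes the lengths of all aperiodic covers. The minimum of this set is the length of the shortest cover. The algorithm uses $O(\log^2 n)$ space and $O(\log^3 n)$ time per character, and is correct w.h.p.
\end{theorem}

The second sentence follows from the first. If a cover $C$ is not aperiodic, then its border of length $|C|-\per(C)$ covers $C$, and hence covers $T$. The shortest cover is therefore aperiodic.

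We borrow the central idea of~\cite{ES25}, which in the exact setting goes back to~\cite{EJS10}. Candidates are filtered by occurrences of prefixes of geometrically growing lengths. If a prefix occurs sparsely, one can afford a sketch for each occurrence. Otherwise the prefix has a short period, which one follows until it breaks. Candidates that reach the break are sparse again, and the sketches of the others are rebuilt from the period and from one partial copy of it. Lemmas~\ref{lem:anchors} and~\ref{lem:centred} are our versions of this idea.

For covers, the new obstacle is that an unbounded number of occurrences must be checked against a string $C$ of unknown length $\ell$. We overcome it in three steps. First, we locate the occurrences of $C$ without knowing $\ell$: they are among a sparse set of \emph{anchors}, and one of $O(1)$ thresholds on the distance to the next anchor picks them out. Second, we take the \emph{last} occurrence of $C$ as the reference, instead of the first. Each block of text between consecutive occurrences then becomes a condition on the last $\ell$ characters, and we compress all these conditions into $O(\log n)$ equivalent ones. Third, the positions at which these conditions need fingerprints lie near the end of the stream, and we show that they can all be identified in time. The details are in Section~\ref{sec:proof}.

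\subsection{Streams of unknown length}

\begin{proposition}\label{prop:lower}
Suppose that a one-pass algorithm is told only that the input has length at most $n$, and decides with probability at least $2/3$ whether it is superprimitive. Then it uses $\Omega(n)$ bits.
\end{proposition}
\begin{proof}
We reduce from augmented indexing, whose randomised one-way communication complexity is $\Omega(m)$~\cite{MNSW98}. Alice holds $X\in\{0,1\}^m$, where $m=\lfloor n/3\rfloor-1$. Bob holds $i$ and $X[0\dd i)$, and must output $X[i]$. Alice feeds the algorithm $\#X\#X$ and sends its memory to Bob, who feeds it $\#X[0\dd i)\,0$. If $X[i]=0$, the resulting string has period $m+1$, which is at most half its length, so it is not superprimitive. If $X[i]=1$, consider a non-empty proper border. It must start at the second or third $\#$, and in both cases its last character differs from that of the corresponding prefix. So no such border exists, and the string is superprimitive.
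\end{proof}

\section{Proof of Theorem~\ref{th:main}}
\label{sec:proof}

We begin with the tools and the structure of the algorithm. We then carry out the three steps of the overview and put them together.

\subsection{Tools for periodicity}

We use Karp--Rabin fingerprints~\cite{KR87}. Let $\F$ be a sufficiently large prime field of size $n^{O(1)}$ that contains the alphabet, and let $r\in\F$ be uniformly random. We identify a string $X$ over $\F$ with the polynomial $\sum_i X[i]x^i$. Its \emph{fingerprint} is the value at $x=r$. Let $\varphi(t)$ be the fingerprint of $S_t$. We maintain the current value of $\varphi$, and the fingerprint of $T[i\dd j)$ is $r^{-i}(\varphi(j)-\varphi(i))$. Fingerprints of concatenations and powers of strings can be computed in $O(\log n)$ time.

We analyse the execution in which polynomials are used in place of their values and the algorithm of Fact~\ref{fact:pm} below makes no error. This execution is determined by $T$. It makes $n^{O(1)}$ comparisons and divisions involving polynomials of degree $O(n)$. The real execution agrees with it unless $r$ is a root of one of $n^{O(1)}$ fixed non-zero polynomials of degree $O(n)$, so they agree w.h.p.

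\begin{fact}[\cite{FW65}]\label{fact:fw}
If $a$ and $b$ are periods of $X$ and $a+b\le|X|$, then so is $\gcd(a,b)$.
\end{fact}

\begin{fact}[\cite{PP09,BG14}]\label{fact:pm}
For any $\sigma\le n$, there is a streaming algorithm that reports each occurrence $p$ of $S_\sigma$ in $T$ at time $p+\sigma$. It uses $O(\log n)$ space and $O(\log n)$ time per character, and is correct w.h.p.
\end{fact}

This algorithm needs only fingerprints of prefixes of the pattern, and these arrive before they are used; see also~\cite{EJS10,ES25}. With each report we obtain $\varphi(p)=\varphi(p+\sigma)-r^p\varphi(\sigma)$.

Call $S_\sigma$ \emph{repetitive} if $\per(S_\sigma)\le\sigma/4$. In this case, let $q=\per(S_\sigma)$ and $Q=S_q$, and let $e\ge\sigma$ be the length of the longest prefix of $T$ with period $q$. The string $Q$ is not a power of a shorter string, so it occurs in $QQQ\cdots$ only at multiples of $q$. A \emph{cluster} is a maximal sequence of occurrences of $S_\sigma$ in which consecutive elements differ by $q$. Distinct occurrences are at least $q$ apart. By Fact~\ref{fact:fw}, two occurrences at distance at most $\sigma-q$ belong to the same cluster.

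\begin{lemma}\label{lem:break}
Let $S_\sigma$ be repetitive, and let $X$ be a prefix of $T$ with $|X|\ge\sigma$. If $|X|\le e$, then $\per(X)=q$. Otherwise, $\per(X)>e-q\ge3\sigma/4$.
\end{lemma}
\begin{proof}
The first claim is immediate. Let $|X|>e$, and suppose that $\pi=\per(X)\le e-q$. By Fact~\ref{fact:fw}, $S_e$ has period $\gcd(\pi,q)$, so $q$ divides $\pi$. Then $T[e]=T[e-\pi]=T[e-q]$, which contradicts the maximality of $e$.
\end{proof}

The next lemma thins out the occurrences of $S_\sigma$. It keeps every occurrence that could start a longer prefix with a long period, and it names such an occurrence early.

\begin{lemma}\label{lem:anchors}
For each $\sigma\le n$ there is a set $M_\sigma$ of occurrences of $S_\sigma$, called \emph{anchors}, such that $0\in M_\sigma$ and distinct anchors are more than $\sigma/4$ apart. There is also a streaming algorithm with $O(\log n)$ space and $O(\log n)$ time per character that behaves as follows.

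By time $\sigma$, it knows whether $S_\sigma$ is repetitive and, if so, it knows $q$ and $\varphi(q)$. It \emph{announces} some positions $p$, including all anchors, together with $\varphi(p)$. By time $n$, it \emph{confirms} each announced anchor and \emph{withdraws} every other announced position. Anchors are confirmed in increasing order, $O(1)$ of them in any $\sigma$ consecutive steps. At most three announced positions are undecided at any time.

Finally, if $X$ is a prefix of $T$ with $|X|\ge\sigma$ and $\per(X)>\sigma/4$, then:
\begin{enumerate}
\item[(a)] every occurrence of $X$ is an anchor;
\item[(b)] every anchor $p$ is announced by time $p+\max\{\sigma,\per(X)\}\le p+|X|$, and is confirmed by time $p+|X|+\sigma/4$.
\end{enumerate}
\end{lemma}
\begin{proof}
Use Fact~\ref{fact:pm} to find the first occurrence $u>0$ of $S_{\lceil\sigma/2\rceil}$. If $S_\sigma$ is repetitive, then $u\le q$, and Fact~\ref{fact:fw} applied to $S_{\lceil\sigma/2\rceil}$ gives $u=q$. If $u\le\sigma/4$, we learn $u$ and $\varphi(u)$ by time $u+\lceil\sigma/2\rceil\le\sigma-u$. We can therefore record $\varphi(\sigma-u)$ and test whether $u$ is a period of $S_\sigma$. This decides repetitiveness by time $\sigma$.

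Position $0$ is announced and confirmed at time $0$. We apply Fact~\ref{fact:pm} to $S_\sigma$. If $S_\sigma$ is not repetitive, then $M_\sigma$ consists of all its occurrences. Each is announced and confirmed when it is reported, and all claims hold.

Now let $S_\sigma$ be repetitive. The first cluster is $0,q,\ldots,hq$, where $h=\lfloor(e-\sigma)/q\rfloor$. Let $M_\sigma$ consist of the occurrences that are followed by exactly $h$ further elements of their cluster. A cluster contains at most one anchor, so anchors are more than $\sigma-q$ apart.

We know $h$ at time $\sigma+(h+1)q$, before any element of a later cluster is reported. Put $h'=\max\{h-1,0\}$. We announce an element $p$ of a later cluster when the element $p+h'q$ of the same cluster is reported. As $T[p\dd p+h'q)=Q^{h'}$, we can compute $\varphi(p)$ at that moment. We decide $p$ at time $\min\{n,\,p+\sigma+(h+1)q\}$, at most $2q$ steps later. It suffices to remember the first and last elements of the current cluster and the undecided positions. There are at most three of the latter, since they are at least $q$ apart. The order and the rate of the confirmations follow from the decision times.

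By Lemma~\ref{lem:break}, the prefix $X$ satisfies $|X|>e$ and $\per(X)>e-q$. Let $c$ be an occurrence of $X$. Then $S_\sigma$ occurs at $c,c+q,\ldots,c+hq$. An occurrence at $c+(h+1)q$ would contain the positions $c+e-q$ and $c+e$, which hold different characters although $S_\sigma$ has period $q$. This proves~(a). Claim~(b) follows from $\sigma+h'q\le\max\{\sigma,e-q\}$ and $\sigma+(h+1)q\le e+q$.
\end{proof}

\subsection{Structure of the algorithm}

We say that a string $C$ \emph{absorbs} a non-empty string $B$ if $|B|\le|C|$ and $C$ is a prefix of $BC$. Equivalently, $B$ is a prefix of $C$ and $|B|$ is a period of $C$.

\begin{observation}\label{obs:chain}
Let $0=c_0<\cdots<c_z=n-\ell$ and $C=T[n-\ell\dd n)$. Then $C$ absorbs all the blocks $T[c_{i-1}\dd c_i)$ if and only if $C$ occurs at every $c_i$ and all the blocks have length at most $\ell$. In this case, $C$ is a cover of $T$.
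\end{observation}
\begin{proof}
If $C$ occurs at $c_i$ and $B=T[c_{i-1}\dd c_i)$, then the length-$\ell$ substring at $c_{i-1}$ is the length-$\ell$ prefix of $BC$. Apply this for $i=z,\ldots,1$.
\end{proof}

For $B$ of length $d\le\ell$, the string $T[n-\ell\dd n)$ absorbs $B$ exactly when
\begin{equation}\label{eq:test}
B=T[n-\ell\dd n-\ell+d)\qquad\text{and}\qquad T[n-\ell\dd n-d)=T[n-\ell+d\dd n).
\end{equation}
Besides the fingerprint of $B$, this test needs $\varphi$ at the positions $n-\ell$, $n-\ell+d$, $n-d$, and $n$.

Covers of length at most $3$ are tested directly in constant space. The other lengths are divided into \emph{scales} $[\Lambda\dd\Lambda+\sigma)$, where $\sigma$ is a power of two, $\Lambda\in\{4\sigma,5\sigma,6\sigma,7\sigma\}$, and $\Lambda\le n$. We run Lemma~\ref{lem:anchors} for every $\Lambda$ and for every power of two up to $n$. The $O(\log n)$ scales are processed in parallel, and from now on we fix one of them. Every length $\ell$ in the scale satisfies $\ell-\Lambda<\sigma\le\Lambda/4$.

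\subsection{Locating the occurrences of a cover}

Suppose that $T$ has an aperiodic cover $C$ whose length $\ell$ lies in the scale, and let $\pi=\per(C)>\ell/2$. The \emph{gap} of an anchor of $M_\Lambda$ other than the last one is its distance to the next anchor of $M_\Lambda$.

\begin{proposition}\label{prop:gaps}
Every occurrence of $C$ belongs to $M_\Lambda$, and $n-\ell$ is the last element of $M_\Lambda$. Any other element has gap at least $\pi$ if it is an occurrence of $C$, and at most $\ell-\pi$ if it is not.
\end{proposition}
\begin{proof}
The first claim is Lemma~\ref{lem:anchors}(a). An anchor after $n-\ell$ would be at most $n-\Lambda$, and hence closer than $\Lambda/4$ to the anchor $n-\ell$. So there is none.

Let $c<n-\ell$ be an occurrence of $C$ with gap $\delta$. As $C$ is a cover, $\delta\le\ell$. As $\delta>\Lambda/4$, we have $\ell-\delta<\Lambda$. The occurrence of $S_\Lambda$ at $c+\delta$ then shows that $C[\delta\dd\ell)=S_{\ell-\delta}$. Thus $\delta$ is a period of $C$, and $\delta\ge\pi$. Any remaining anchor lies strictly between consecutive occurrences $c<c'$ of $C$. It is at least $c+\pi$, and $c'\le c+\ell$, so its gap is at most $\ell-\pi$.
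\end{proof}

For an integer $\theta$, let $K_\theta$ consist of the last element of $M_\Lambda$ and all elements whose gap exceeds $\theta$. The threshold $\theta=\lfloor\ell/2\rfloor$ would select exactly the occurrences of $C$, but $\ell$ is unknown. Instead, at time $\min\{2\Lambda,n\}$, we form the set $\Theta$ of the following numbers:
\begin{itemize}
\item $\lfloor\Lambda/2\rfloor$;
\item $a-1$, for every $a\in M_\sigma$ with $1\le a\le\Lambda$ that has been confirmed;
\item if $S_\sigma$ is repetitive, every $1\le a\le\Lambda$ that is the first element of a cluster of $S_\sigma$.
\end{itemize}
Both the anchors and the clusters are more than $\sigma/4$ apart, and $\Lambda\le7\sigma$. Hence $|\Theta|=O(1)$.

\begin{proposition}\label{prop:theta}
For some $\theta\in\Theta$, the set $K_\theta$ is the set of occurrences of $C$.
\end{proposition}
\begin{proof}
Call an element of $M_\Lambda$ \emph{false} if it is not an occurrence of $C$. By Proposition~\ref{prop:gaps}, we need $\theta<\pi$ that is at least the gap of every false element. Let $Y$ be the border of $C$ of length $\ell-\pi$. All gaps of false elements are at most $|Y|<\pi$. If $|Y|\le\Lambda/2$, or if there are no false elements, then $\theta=\lfloor\Lambda/2\rfloor$ works. Assume otherwise. Then $|Y|>\sigma$ and $\pi<3\Lambda/4$.

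Suppose first that $\per(Y)>\sigma/4$. The prefix $Y$ occurs at $\pi$. By Lemma~\ref{lem:anchors}, $\pi$ belongs to $M_\sigma$ and is confirmed by time $\ell+\sigma/4\le2\Lambda$. So $\theta=\pi-1$ belongs to $\Theta$ and works.

Suppose now that $\per(Y)\le\sigma/4$. Then $S_\sigma$ is repetitive; let $q$, $Q$, $e$ be its parameters. Lemma~\ref{lem:break} applied to $Y$ gives $|Y|\le e$. Applied to $C$, it gives $e<\pi+q<\Lambda$. Let $\theta$ be the largest gap of a false element. It remains to show that $\theta$ is the first element of a cluster. We have $q<\theta\le|Y|<5\Lambda/8$. Two occurrences of $S_\Lambda$ are at distance $\theta$, so $\theta$ is a period of $S_\Lambda$. Since $\theta+\sigma\le\Lambda$, the string $S_\sigma$ occurs at $\theta$. If it also occurred at $\theta-q$, then $Q$ would occur at $\theta-q$ inside $S_e$, and $q$ would divide $\theta$. Then $S_\theta$ would be a power of $Q$ and $S_\Lambda$ would have period $q$, contradicting $e<\Lambda$.
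\end{proof}

\subsection{Summarising the blocks}

The blocks between consecutive occurrences of a cover can have polynomially many different lengths, as the covers $a^mba^m$ show. It is classical that the periods of a \emph{known} string form $O(\log n)$ arithmetic progressions~\cite{GO81}. The next lemma exploits this structure for a string that has not been seen yet, and it also accounts for the contents of the blocks.

\begin{lemma}\label{lem:summary}
Suppose that non-empty strings of length at most $n$ arrive one by one, each given by its length and fingerprint. In $O(\log^2 n)$ time per string, we can maintain a \emph{summary}, which is either $\bot$ or a set of $O(\log n)$ strings over $\F$ represented in the same way. Any string $C$ absorbs all the strings received so far if and only if the summary is not $\bot$ and $C$ absorbs all its elements.
\end{lemma}
\begin{proof}
We add each new string to the set. Whenever two elements have the same length, we keep one copy if they are equal, and switch to $\bot$ for good if they are not. This is correct because absorbed strings are prefixes of $C$.

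Let $\lambda$ be the largest length in the set. Suppose that elements $B,B',B''$ have lengths $d<d'<d''$, consecutive in sorted order, with
\begin{equation}\label{eq:merge}
2(d''-d)\le\lambda-d .
\end{equation}
Put $g=\gcd(d'-d,\,d''-d)$ and
\[
G'=\frac{x^{d'-d}-1}{x^g-1},\qquad G''=\frac{x^{d''-d}-1}{x^g-1}.
\]
These polynomials are coprime, since $\gcd(x^a-1,x^b-1)=x^{\gcd(a,b)}-1$. We test the identity
\begin{equation}\label{eq:identity}
(B'-B)\,G''=(B''-B)\,G' .
\end{equation}
If it fails, we switch to $\bot$. If it holds, then by coprimality there is a polynomial $W$ with $B'=B+G'W$ and $B''=B+G''W$. Its degree is less than $d'-\deg G'=d+g$. We replace $B'$ and $B''$ by $B^*=B+W$, regarded as a string of length $d+g$. The fingerprint of $B^*$ is computed from $W=(B'-B)/G'$.

We check that this step is correct. By~\eqref{eq:merge} we have $d''<\lambda$, so the longest element stays in the set. It therefore suffices to consider strings $C$ of length $\ell\ge\lambda$ that absorb $B$. For such $C$, the suffix $Y=C[d\dd\ell)$ is a border, and $C=BY$. For $0<\Delta\le|Y|$, the number $d+\Delta$ is a period of $C$ if and only if $\Delta$ is a period of $Y$. Let $U=Y[0\dd g)$.

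If $C$ absorbs $B'$ and $B''$, then $d'-d$ and $d''-d$ are periods of $Y$. Their sum is at most $\lambda-d\le|Y|$, so $Y$ has period $g$ by Fact~\ref{fact:fw}. Hence $B'$ and $B''$ are the concatenations $BU^{(d'-d)/g}$ and $BU^{(d''-d)/g}$. Thus~\eqref{eq:identity} holds with $W=x^dU$. So $B^*$ is the concatenation $BU$, which $C$ absorbs.

Conversely, let~\eqref{eq:identity} hold and let $C$ absorb $B^*$. Then $B^*$ is the concatenation $BU$, so $W=x^dU$, and $Y$ has period $g$. Again $B'=BU^{(d'-d)/g}$ and $B''=BU^{(d''-d)/g}$. Both are prefixes of $C$, and their lengths are periods of $C$.

We repeat the step as long as it applies. Each repetition shrinks the set. At the end, the lengths $d_1<\cdots<d_s=\lambda$ satisfy $\lambda-d_{i+2}<(\lambda-d_i)/2$ for all $i\le s-2$, so $s=O(\log n)$. An insertion thus causes $O(\log n)$ steps, each taking $O(\log n)$ time.
\end{proof}

\subsection{Fingerprints in the last occurrence}

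Test~\eqref{eq:test} needs $\varphi(n-d)$, which is easy to record if $d$ is known early. This fails for the last block $T[p\dd c)$, where $c=n-\ell$. Here $n-d=(n+p)-c$, and this position can be arbitrarily close to $c$. Testing this block includes testing a period of $T[p\dd n)$ that may be close to half its length. This is the situation handled in~\cite{EJS10,ES25}, and we adapt their solution.

Given integers $t_0$ and $\kappa$, call a position $c\ge\max\{t_0,1\}$ \emph{centred} if $c\le\kappa-c\le n$ and $T[c\dd\kappa-c)$ is a prefix of $T$.

\begin{lemma}\label{lem:centred}
Suppose that $\kappa$ is given at time $t_0$. With $O(\log n)$ additional space and $O(\log n)$ additional time per character, we can support the following query at time $n$, in $O(\log n)$ time: given a centred position $c$ and $\varphi(c)$, return $\varphi(\kappa-c)$.
\end{lemma}
\begin{proof}
The case $\kappa=2c$ is trivial. For each power of two $L\le n$, let $I_L$ be the set of positions $c\ge\max\{t_0,1\}$ with $L\le\kappa-2c<2L$. We store two kinds of data.
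\begin{enumerate}
\item If $c\in I_L$ has been announced for $M_L$ by time $\kappa-c$, and not withdrawn, we record $\varphi(\kappa-c)$. We erase the record if $c$ is later withdrawn. There are $O(1)$ records at any time.
\item If $S_L$ is repetitive, with parameters $q$ and $Q$, let $c'$ be its first occurrence in $I_L$, if there is one. Let $y$ be the smallest integer with $y\ge c'+L$ and $y\equiv\kappa-c'\pmod q$. We learn $c'$ at time $c'+L\le y$, and we record $\varphi(c')$ and, if $y\le n$, also $\varphi(y)$.
\end{enumerate}
Let $c\in I_L$ be centred, and let $X=T[c\dd\kappa-c)$. If $c$ has a record of the first kind, we return it. By Lemma~\ref{lem:anchors}, this is the case whenever $\per(X)>L/4$.

Otherwise $\per(X)\le L/4$, so $S_L$ is repetitive and $X$ has period $q$ by Lemma~\ref{lem:break}. As $S_L$ occurs at $c$, the position $c'$ exists, and $0\le c-c'<L/2\le L-q$. Thus $c'$ and $c$ belong to the same cluster, and $T[c'\dd\kappa-c)$ is a prefix of $QQQ\cdots$. Moreover, $\kappa-c\equiv y\pmod q$ and $\kappa-c\ge c+L\ge c'+L$, so $\kappa-c\ge y$. It follows that
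\[
T[c'\dd\kappa-c)=Q^{(\kappa-c-y)/q}\cdot T[c'\dd y),
\]
which gives $\varphi(\kappa-c)$.
\end{proof}

\subsection{Main phase of the algorithm}

We can now describe the algorithm for the fixed scale. In each time step, announcements and decisions are processed before fingerprints are recorded.

\paragraph*{Collecting the blocks.}
Until $\Theta$ is formed, we keep the $O(1)$ confirmed elements of $M_\Lambda$. From then on, for each $\theta\in\Theta$, we generate the \emph{blocks} of $K_\theta$, that is, the substrings between its consecutive elements. A block $T[c\dd c')$ is generated, as a length and a fingerprint, once the anchor following $c'$ has been confirmed or the stream has ended. This takes $O(1)$ space.

A block generated by time $n-2\Lambda$ is \emph{early}, and we insert it into a summary for $\theta$ (Lemma~\ref{lem:summary}). The other blocks are \emph{late}, and we store them individually. There are $O(1)$ late blocks, since only $O(1)$ anchors of $M_\Lambda$ are confirmed in the first or the last $2\Lambda$ steps.

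\paragraph*{Recording the fingerprints.}
A \emph{candidate} is a position $p\ge n-6\Lambda$ that has been announced for $M_\sigma$ and not withdrawn. There are $O(1)$ candidates at any time. Let $D$ consist of the positive differences between current candidates and, from time $n-2\Lambda$ on, the lengths of the elements of all summaries of the scale. Then $|D|=O(\log n)$.
\begin{itemize}
\item At time $t$, we record $\varphi(t)$ if $t=n-d$ or $t=c+d$ for some $d\in D$ and some candidate $c$.
\item When a candidate $p$ is announced, we start an instance of Lemma~\ref{lem:centred} with $\kappa=n+p$.
\end{itemize}
Each record and each instance is attached to the candidates that caused it, and is erased if one of them is withdrawn.

\paragraph*{The final test.}
At time $n$, let $c$ be the last element of $M_\Lambda$, and let $\ell=n-c$. If $\ell$ is outside the scale, we output nothing. Otherwise, we output $\ell$ if some $\theta\in\Theta$ satisfies all of the following:
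\begin{enumerate}
\item $0\in K_\theta$, and the summary for $\theta$ is not $\bot$;
\item every element of the summary and every late block has length at most $\ell$;
\item for each of these strings, the values of $\varphi$ needed in~\eqref{eq:test} are available, and the test succeeds.
\end{enumerate}
The values $\varphi(c)$ and $\varphi(n)$ are always available, and the others are looked up among the records. For the last block $T[p\dd c)$, of length $d$, we may also obtain $\varphi(n-d)$ by querying the instance of Lemma~\ref{lem:centred} attached to $p$. We do so only if this instance exists and was started by time $c$.

\begin{proposition}\label{prop:sound}
If the algorithm outputs $\ell$, then $T$ has a cover of length $\ell$.
\end{proposition}
\begin{proof}
All recorded values are true values of $\varphi$. Consider the query to Lemma~\ref{lem:centred}, where $\kappa-c=n-d$. We have $\Lambda/4<d\le\ell$, so $T[c\dd n-d)$ has length $\ell-d<\Lambda$. It is a prefix of $T$ because $S_\Lambda$ occurs at $c$. Hence $c$ is centred, and the answer is correct.

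Therefore $T[n-\ell\dd n)$ absorbs the late blocks and the elements of the summary. By Lemma~\ref{lem:summary}, it absorbs all blocks of $K_\theta$. By Observation~\ref{obs:chain}, it is a cover.
\end{proof}

\begin{proposition}\label{prop:complete}
If $T$ has an aperiodic cover $C$ whose length $\ell$ lies in the scale, then the algorithm outputs $\ell$.
\end{proposition}
\begin{proof}
Let $0=c_0<\cdots<c_z=n-\ell$ be the occurrences of $C$, and let $\pi=\per(C)$. By Proposition~\ref{prop:gaps}, the final test considers the length $\ell$. By Proposition~\ref{prop:theta}, $K_\theta=\{c_0,\ldots,c_z\}$ for some $\theta\in\Theta$. By Observation~\ref{obs:chain} and Lemma~\ref{lem:summary}, the summary for $\theta$ is not $\bot$, and $C$ absorbs all its elements and all late blocks. In particular, each of their lengths $d$ is a period of $C$, so $\pi\le d\le\ell$. It remains to show that $\varphi(c_z+d)$ and $\varphi(n-d)$ are available for each such $d$.

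Since $\pi>\ell/2>\sigma$, Lemma~\ref{lem:anchors} shows that each $c_i$ belongs to $M_\sigma$ and is announced by time $c_i+\pi$. In particular, $c_z$ is a candidate from time $c_z+\pi\le c_z+d$ on.

\emph{Elements of the summary.} Here $d\in D$ from time $n-2\Lambda$ on. Both $n-d$ and $c_z+d$ are at least $n-\ell>n-2\Lambda$, so both values are recorded.

\emph{Late blocks.} Let $T[c_{i-1}\dd c_i)$ be late, with length $d$. We first show that $c_{i-1}\ge n-6\Lambda$. For $i=z$, this follows from $c_{z-1}\ge n-2\ell$. For $i<z$, the element of $M_\Lambda$ after $c_i$ is at most $c_{i-1}+2\ell$. By Lemma~\ref{lem:anchors}(b), it is confirmed by time $c_{i-1}+3\ell+\Lambda/4\le c_{i-1}+4\Lambda$, and $\Theta$ has been formed by then. As the block is late, $c_{i-1}+4\Lambda>n-2\Lambda$.

Thus $c_{i-1}$ and $c_i$ are both candidates, and $d\in D$, from time $c_i+\pi$ on. Since $c_i+\pi\le c_z+d$, the value $\varphi(c_z+d)$ is recorded. If $i<z$, then $c_i+\pi\le c_z\le n-d$, so $\varphi(n-d)$ is recorded too. If $i=z$, the instance attached to $c_{z-1}$ was started by time $c_{z-1}+\pi\le c_z$, and it supplies $\varphi(n-d)$.
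\end{proof}

\begin{proposition}\label{prop:cost}
The algorithm uses $O(\log^2 n)$ space and $O(\log^3 n)$ time per character.
\end{proposition}
\begin{proof}
The $O(\log n)$ instances of Lemma~\ref{lem:anchors} take $O(\log^2 n)$ space and $O(\log^2 n)$ time per character in total. Each scale holds $O(1)$ summaries, $O(1)$ late blocks, $O(\log n)$ records, and $O(1)$ instances of Lemma~\ref{lem:centred}. This is $O(\log n)$ space. In one step, a scale generates $O(1)$ blocks, at a cost of $O(\log^2 n)$ each, and spends $O(\log n)$ time on its records and instances. Its final test consists of $O(\log n)$ applications of~\eqref{eq:test}, each taking $O(\log n)$ time. Summing over the $O(\log n)$ scales gives the bounds. The real execution is stopped if it exceeds them, which can happen only after a fingerprint error.
\end{proof}

Propositions~\ref{prop:sound}, \ref{prop:complete}, and~\ref{prop:cost} together prove Theorem~\ref{th:main}.

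\begin{thebibliography}{99}

\bibitem{AE93} A.~Apostolico and A.~Ehrenfeucht. Efficient detection of quasiperiodicities in strings. \emph{Theoretical Computer Science}, 119(2), 1993.

\bibitem{AFI91} A.~Apostolico, M.~Farach, and C.~S.~Iliopoulos. Optimal superprimitivity testing for strings. \emph{Information Processing Letters}, 39(1), 1991.

\bibitem{BG25} I.~Boneh and S.~Golan. Covers in optimal space. In \emph{CPM}, 2025.

\bibitem{Bre92} D.~Breslauer. An on-line string superprimitivity test. \emph{Information Processing Letters}, 44(6), 1992.

\bibitem{BG14} D.~Breslauer and Z.~Galil. Real-time streaming string-matching. \emph{ACM Transactions on Algorithms}, 10(4), 2014.

\bibitem{ES25} T.~El~Ghazi and T.~Starikovskaya. Streaming periodicity with mismatches, wildcards, and edits. arXiv preprint, September 2025.

\bibitem{EJS10} F.~Erg\"un, H.~Jowhari, and M.~Sa\u{g}lam. Periodicity in streams. In \emph{APPROX-RANDOM}, 2010.

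\bibitem{FW65} N.~J.~Fine and H.~S.~Wilf. Uniqueness theorems for periodic functions. \emph{Proceedings of the AMS}, 16(1), 1965.

\bibitem{GRS19} P.~Gawrychowski, J.~Radoszewski, and T.~Starikovskaya. Quasi-periodicity in streams. In \emph{CPM}, 2019.

\bibitem{GO81} L.~J.~Guibas and A.~M.~Odlyzko. Periods in strings. \emph{Journal of Combinatorial Theory, Series A}, 30(1), 1981.

\bibitem{KR87} R.~M.~Karp and M.~O.~Rabin. Efficient randomized pattern-matching algorithms. \emph{IBM Journal of Research and Development}, 31(2), 1987.

\bibitem{MNSW98} P.~B.~Miltersen, N.~Nisan, S.~Safra, and A.~Wigderson. On data structures and asymmetric communication complexity. \emph{Journal of Computer and System Sciences}, 57(1), 1998.

\bibitem{MS94} D.~Moore and W.~F.~Smyth. An optimal algorithm to compute all the covers of a string. \emph{Information Processing Letters}, 50(5), 1994. Correction in 54(2), 1995.

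\bibitem{PP09} B.~Porat and E.~Porat. Exact and approximate pattern matching in the streaming model. In \emph{FOCS}, 2009.

\end{thebibliography}

\end{document}
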